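\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\p{{\mathfrak p}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\begin{document}

\title[On analytic Galois groups with prescribed ramification and splitting]
{On analytic Galois groups with prescribed ramification and splitting: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lim and Maire classified, up to finite index, the $p$-adic analytic groups of the form $G_S^T$ when $S$ contains enough primes above $p$. We obtain their classification from one dimension count over the base field, and we obtain it up to isomorphism. We also simplify their realization of $\Z_p\times\Z_p$, by an argument that includes $p=2$.
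\end{abstract}

\maketitle

\section*{Introduction}

The conjectures of Fontaine and Mazur \cite{FM} predict strong restrictions on the $p$-adic Lie extensions of a number field with given ramification. A related question is when the maximal pro-$p$ extension with given ramification and splitting is itself a Lie extension.

Fix a prime $p$, a number field $K$ of signature $(r_1,r_2)$, and disjoint finite sets $S$, $T$ of places of $K$. Write $K_S^T$ for the largest pro-$p$ extension of $K$ in which only places of $S$ ramify and all places of $T$ split completely, and $G_S^T=G_{K,S}^T$ for its Galois group over~$K$. With $S_p$ the set of primes of $K$ above $p$, put $\delta_S=\sum_{\p\in S\cap S_p}[K_\p:\Q_p]$. Lim and Maire \cite{LM} answered the question under the condition
\begin{equation*}\tag{$C$}
1+\delta_S>|T|+r_1+r_2 .
\end{equation*}
Our main purpose is a short proof of their classification, in the following sharper form.

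\begin{Theorem}\label{TheoremA}
Suppose that $(C)$ holds. If $G_S^T$ is $p$-adic analytic, then $\delta_S=r_1+r_2+|T|$, and $G_S^T$ is isomorphic to
\begin{enumerate}
\item[$(i)$] $\Z_p$, or
\item[$(ii)$] a noncommutative semidirect product $\Z_p\rtimes\Z_p$, or
\item[$(iii)$] $\Z_p\times\Z_p$.
\end{enumerate}
Conversely, $G_S^T$ is $p$-adic analytic as soon as it is virtually isomorphic to one of these groups.
\end{Theorem}

Theorem A of \cite{LM} asserts a virtual isomorphism. Its proof bounds Leopoldt-type defects and Schur multipliers in all the finite layers of $K_S^T/K$, deduces from a criterion of Schmidt that the cohomological dimension is at most $2$, and ends with the classification of analytic groups of dimension $2$. We need none of these steps. By the formula of Shafarevich, $G_S^T$ has more generators than relations, so it maps onto $\Z_p$. The rank--nullity theorem shows that the kernel is free, and the same count applied to the kernel shows that its rank is at most $1$.

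The group theory behind this count is known. The freeness of such a kernel follows from work of Kochloukova \cite{Kochloukova}, and is a special case of Theorems 3 and 4 of Hillman and Schmidt \cite{HS}. The idea of studying $G_S$ by proving freeness above a $\Z_p$-extension comes from Iwasawa theory, and is used by Maire in \cite{Maire}. Our observation is that the easiest case of these results already gives all of Theorem \ref{TheoremA}. We prove that case directly.

\medskip

The second result of \cite{LM} is that case $(iii)$ occurs for every odd $p$. It also has a short proof.

\begin{Theorem}\label{TheoremB}
Let $p$ be any prime.
\begin{enumerate}
\item[$(a)$] For $K=\Q(\zeta_8)$, infinitely many finite sets $T$ of primes satisfy $G_{K,S_p}^T\simeq\Z_p\times\Z_p$.
\item[$(b)$] Suppose that $p$ is odd and $K$ is a $p$-rational quartic CM field, or that $p=2$ and $K=\Q(\zeta_8)$. Then infinitely many sets $T$ of two primes satisfy $G_{K,S_p}^T\simeq\Z_p\times\Z_p$. For these sets, $(C)$ holds.
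\end{enumerate}
In both parts, the primes of $T$ are chosen by Chebotarev conditions.
\end{Theorem}

Lim and Maire prove $(b)$ for odd $p$ and biquadratic $K$ by means of Demushkin groups, and they find one set $T$ for $p=2$ by computer. We keep their idea of taking primes that are inert over the real subfield. That such primes split in anticyclotomic extensions goes back to Iwasawa \cite{Iwasawa}; see also \cite{HM}. In place of Demushkin groups, we use the fact that a group on which inversion is an automorphism is abelian. Arguments of this kind appear in Boston's work \cite{Boston} on the Fontaine--Mazur conjecture.

\medskip

Section \ref{section_background} lists the classical results that we use. Section \ref{section_proofs} contains the two proofs, which are independent of each other. Section \ref{section_remarks} discusses the hypotheses of Theorem \ref{TheoremA}.

\medskip

{\bf Notations.}

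$\bullet$ Subgroups of profinite groups are closed, and generation is topological.

$\bullet$ For a pro-$p$ group $G$, we put $H^i(G)=H^i(G,\F_p)$ and $h^i(G)=\dim_{\F_p}H^i(G)$. When $G$ is finitely presented, $\chi_2(G)=1-h^1(G)+h^2(G)$.

$\bullet$ We omit $T$ from the notation when it is empty.

\section{Background on pro-$p$ groups and restricted ramification}\label{section_background}

\subsection{On pro-$p$ groups}\label{section_groups}

Let $G$ be a pro-$p$ group. The next three facts can be found in \cite[Chapter I, \S4]{Serre}.

\begin{enumerate}
\item[(P1)] The minimal number of generators of $G$ is $h^1(G)$. A presentation with $a$ generators and $b$ relations gives $\chi_2(G)\leq 1-a+b$, with equality for a minimal presentation. The group $G$ is free (possibly trivial) if and only if $H^2(G)=0$.
\item[(P2)] A nonzero discrete $G$-module killed by $p$ has a nonzero fixed element.
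\item[(P3)] Elements of a normal subgroup $R$ generate it as a normal subgroup of $G$ if and only if their classes generate $R/R^p[R,G]$.
\end{enumerate}

The only fact we need about analytic groups is their usual characterization \cite[Corollary 8.33 and Interlude A]{DDMS}.

\begin{enumerate}
\item[(P4)] The group $G$ is $p$-adic analytic if and only if it has finite rank, that is, $h^1(H)$ is bounded as $H$ runs over the subgroups of $G$.
\end{enumerate}

Finally, let $N$ be a normal subgroup of $G$ with $\Gamma=G/N\simeq\Z_p$, and let $\gamma$ generate $\Gamma$. A discrete $\Gamma$-module $M$ killed by $p$ has $H^1(\Gamma,M)\simeq M/(\gamma-1)M$, and no cohomology in higher degrees. So the Hochschild--Serre spectral sequence \cite[Chapter I, \S2.6]{Serre} reduces to the familiar exact sequences
\begin{equation}\label{sequence}
0\longrightarrow H^{i-1}(N)/(\gamma-1)H^{i-1}(N)\longrightarrow H^i(G)\longrightarrow H^i(N)^\Gamma\longrightarrow 0\qquad (i\geq 1).
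\end{equation}

\subsection{On the groups $G_S^T$}

The one arithmetic input to Theorem \ref{TheoremA} is the classical count of generators and relations, which is also the starting point of \cite{LM}. See \cite[Theorems 11.5 and 11.8]{Koch} or \cite[Theorem 10.7.10]{NSW}.

\begin{theo}[Shafarevich]\label{Shafarevich}
If the finite set $S$ contains a prime above $p$, then $G_S$ is finitely presented and $\chi_2(G_S)\leq r_1+r_2-\delta_S$.
\end{theo}

Condition $(C)$ forces $\delta_S>0$, so this theorem applies. One passes from $G_S$ to $G_S^T$ by killing one Frobenius element for each finite place of $T$. Hence, under $(C)$, the group $G_S^T$ is finitely presented, and (P1) gives
\begin{equation}\label{deficiency}
\chi_2(G_S^T)\leq r_1+r_2+|T|-\delta_S\leq 0 .
\end{equation}

The rest of this subsection serves only for Theorem \ref{TheoremB}. Let $\U$ be the product of the groups of principal units of the fields $K_\p$, $\p\in S_p$. Class field theory \cite[Chapter III]{Gras} provides an exact sequence, compatible with the automorphisms of $K$,
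\begin{equation}\label{CFT}
\O_K^\times\otimes\Z_p\longrightarrow\U\longrightarrow G_{S_p}^{ab}\longrightarrow \mathrm{Cl}_K\otimes\Z_p\longrightarrow 0 .
\end{equation}
The field $K$ is called {\it $p$-rational} if $G_{S_p}$ is free; the rank is then $1+r_2$ \cite[\S2]{BM}. Benmerieme and Movahhedi \cite{BM} show that $\Q(\sqrt{p(p+2)},\sqrt{-p})$ is $p$-rational for $p>3$, and that $\Q(\sqrt{-1},\sqrt{-3})$ is $3$-rational. Thus Theorem \ref{TheoremB}$(b)$ applies to some field for every~$p$. Part $(a)$ does not depend on these examples.

\section{Proof of the main results}\label{section_proofs}

\subsection{Proof of Theorem \ref{TheoremA}}

\begin{lemm}\label{count}
Let $G$ be a finitely presented pro-$p$ group whose subgroups are all finitely generated. If $\chi_2(G)\leq 0$, then $\chi_2(G)=0$, and $G\simeq N\rtimes\Z_p$ with $N$ a free pro-$p$ group.
\end{lemm}

\begin{proof}
Since $G$ has fewer relations than generators, $G^{ab}$ is infinite. So there is a normal subgroup $N$ with $\Gamma=G/N\simeq\Z_p$, and lifting a generator $\gamma$ of $\Gamma$ gives $G\simeq N\rtimes\Z_p$.

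As $N$ is finitely generated, $H^1(N)$ is finite dimensional. The kernel and the cokernel of $\gamma-1$ on $H^1(N)$ therefore have the same dimension $k$. By \eqref{sequence} for $i=1$ and $i=2$,
$$h^1(G)=1+k,\qquad h^2(G)=k+\dim H^2(N)^\Gamma .$$
Hence $\dim H^2(N)^\Gamma=\chi_2(G)\leq 0$, and both numbers vanish. Then $H^2(N)=0$ by (P2), and $N$ is free by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Suppose that $G=G_S^T$ is analytic. By (P4) and \eqref{deficiency}, the lemma applies to $G$. Thus $\chi_2(G)=0$, which by \eqref{deficiency} gives $\delta_S=r_1+r_2+|T|$, and $G\simeq N\rtimes\Z_p$ with $N$ free of finite rank. If $N=1$, we are in case $(i)$. Otherwise $\chi_2(N)=1-h^1(N)\leq 0$, so the lemma applies to $N$ and gives $h^1(N)=1$. Then $N\simeq\Z_p$, and we are in case $(ii)$ or~$(iii)$.

Conversely, finite rank is preserved by taking subgroups and extensions. So a pro-$p$ group virtually isomorphic to one of the listed groups has finite rank, and is analytic by~(P4).
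\end{proof}

\subsection{Proof of Theorem \ref{TheoremB}}

Let $K$ be a CM field of degree $2n\geq 4$, with maximal real subfield $K^+$. The group $G=G_{K,S_p}$ has index $2$ in $\G=\Gal(K_{S_p}/K^+)$. Choose a complex conjugation $c\in\G\setminus G$, and put
$$d=h^1(G),\qquad A=G^{ab}/(1+c)G^{ab}.$$
The $\Z_p$-rank of $A$ is $n$. To see this, tensor \eqref{CFT} with $\Q_p$ and take the $(-1)$-eigenspaces of~$c$. The global units contribute nothing, because $\O_{K^+}^\times$ has finite index in $\O_K^\times$. The logarithm identifies $\U\otimes_{\Z_p}\Q_p$ with $K\otimes_\Q\Q_p$, where the eigenspace has dimension $n$.

\begin{prop}\label{realization}
Suppose that $A\simeq\Z_p^n$, and put $m=d-n+\binom n2$. Then $G_{K,S_p}^T\simeq\Z_p^n$ for infinitely many sets $T$ of $m$ primes of $K$.
\end{prop}

\begin{proof}
Let $R\subset G$ be the subgroup generated by the squares of the elements of $\G\setminus G$. It is normal in $\G$. These squares are the elements $(gc)^2=g\cdot cgc^{-1}$, $g\in G$. Hence the automorphism of $G/R$ induced by $c$ is inversion, so $G/R$ is abelian. The image of $R$ in $G^{ab}$ is $(1+c)G^{ab}$, and therefore $G/R=A$.

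Choose generators $x_1,\dots,x_d$ of $G$ such that $x_1,\dots,x_n$ lift a basis of $A$ and the others lie in $R$. Killing the $m$ elements $x_{n+1},\dots,x_d$ and $[x_i,x_j]$, $i<j\leq n$, leaves an abelian group on $n$ generators that maps onto $A\simeq\Z_p^n$, and so equals $A$. These elements thus generate $R$ as a normal subgroup of $G$, and $V=R/R^p[R,G]$ has dimension at most $m$.

The map $q:\G\setminus G\to V$ sending $\sigma$ to the class of $\sigma^2$ is continuous, and its image spans~$V$. Pick $v_1,\dots,v_m$ in the image that span $V$. Since $V$ is finite, each $q^{-1}(v_i)$ is a nonempty open subset of $\G$. By the Chebotarev density theorem, infinitely many primes $\p_i\nmid p$ of $K^+$, unramified in $K$, have a Frobenius element $\sigma_i\in q^{-1}(v_i)$. As $\sigma_i\notin G$, the prime $\p_i$ is inert in $K$, and $\sigma_i^2$ is a Frobenius element of $\p_i\O_K$ in $G$.

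Choose the $\p_i$ distinct, and set $T=\{\p_1\O_K,\dots,\p_m\O_K\}$. By (P3), the $\sigma_i^2$ generate $R$ as a normal subgroup of $G$. Hence $G_{K,S_p}^T=G/R\simeq\Z_p^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
Here $n=2$ and $m=d-1$. By Proposition \ref{realization}, it is enough to check that $A$ is torsion-free, and that $d=3$ in part $(b)$; condition $(C)$ then reads $1+4>2+2$. For odd $p$, we identify $A$ with the direct summand $(G^{ab})^-$ on which $c$ acts by $-1$.

If $p$ is odd and $K$ is $p$-rational, then $G^{ab}\simeq\Z_p^3$, and both points are clear.

Now let $K=\Q(\zeta)$ with $\zeta=\zeta_8$. This field has class number $1$. If $p$ is odd, the finite group $(\O_K^\times\otimes\Z_p)^-$ is trivial because $\zeta_p\notin K$. So \eqref{CFT} gives $A\simeq\U^-$, which is torsion-free since $p$ is odd and unramified in $K$.

If $p=2$, the only prime above $2$ is $(1-\zeta)$. Kummer theory identifies $H^1(G)$, with its action of $c$, with $E/E^2$, where $E=\O_K[1/2]^\times\simeq\mu_8\times\Z^2$. Thus $d=3$. We have $c(1-\zeta)=\zeta^3(1-\zeta)$, and $\zeta^3$ is not a square in $K$, so $c$ acts nontrivially on $H^1(G)$. Its fixed space $\Hom(A,\F_2)$ therefore has dimension at most $2$. So $A$ is generated by two elements and has rank $2$, whence $A\simeq\Z_2^2$.
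\end{proof}

\section{Some remarks}\label{section_remarks}

\subsection{On the hypothesis of analyticity}

The proof of Theorem \ref{TheoremA} uses analyticity only to know that all subgroups are finitely generated. It therefore proves a dichotomy: under $(C)$, either $G_S^T$ is one of the groups $(i)$--$(iii)$, or it has a closed subgroup that is not finitely generated.

\subsection{On the condition $(C)$}

The classification fails if equality is allowed in $(C)$, even among infinite groups. Take $p=7$ and $K=\Q(\zeta_7)$. This field is $7$-rational because $7$ is a regular prime \cite[\S2]{BM}. Hence $G_{S_7}^{ab}\simeq\Z_7^4$, and Proposition \ref{realization} applies with $n=3$ and $d=m=4$. It produces sets $T$ with
$$G_{K,S_7}^T\simeq\Z_7^3,\qquad 1+\delta_{S_7}=7=|T|+r_1+r_2 .$$

\end{document}
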